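# Invariance of arbitrary closed convex sets for jump-diffusion SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tappe characterized the invariant closed convex cones of a jump-diffusion SPDE under three structural assumptions: the cone is generated by an unconditional Schauder basis, the semigroup preserves the cone, and the semigroup is pseudo-contractive. We give necessary and sufficient boundary conditions for every closed convex set and, for Lipschitz coefficients, every $C_0$-semigroup. They contain one additional term, a curvature, which cannot be omitted in general. It vanishes for polyhedric sets, which include Tappe's cones and the positive cones of $L^2$ and $H^1$. For pseudo-contractive semigroups, the arguments need only continuous coefficients.

## 1. Setting and previous results

Let $H,U$ be real separable Hilbert spaces, and let $A$ generate a $C_0$-semigroup $S$ on $H$. Call $S$ *pseudo-contractive* if $\|S_t\|\le e^{\beta t}$ for some $\beta\ge0$. Consider

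$$dX_t=(AX_t+\alpha(X_t))\,dt+\sigma(X_t)\,dW_t+\int_E\gamma(X_{t-},x)\,\tilde N(dt,dx).\tag{1}$$

Here $W$ is a cylindrical Wiener process on $U$; for a $Q$-Wiener process, take $U$ to be its Cameron–Martin space. The measure $\tilde N$ is an independent compensated Poisson measure with $\sigma$-finite intensity $F$. Both are taken relative to a common filtration. **Throughout,**

$$\theta=(\alpha,\sigma,\gamma):H\to H\times L_2(U,H)\times L^2(F;H)$$

**is continuous and has linear growth.** For $b\in L_2(U,H)$, we write $b^j$ for the images of a fixed orthonormal basis of $U$.

A *solution* is an adapted, mean-square continuous mild solution on some stochastic basis, with deterministic initial value. Integrands are understood as predictable versions. By linear growth, this includes all càdlàg mild solutions. A solution *stays in* a closed set $K$ if $X_t\in K$ a.s. for every $t$. For càdlàg solutions this is the same as staying in $K$ up to evanescence.

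Solutions exist and are unique in two standard cases:

- $S$ is pseudo-contractive and $\theta$ is locally Lipschitz, meaning Lipschitz on bounded sets [T12];
- $S$ is arbitrary and $\theta$ is globally Lipschitz, by the contraction principle.

In these cases $K$ is *invariant* if every solution starting in $K$ stays in $K$.

Let $K\subset H$ be nonempty, closed and convex. Write $P$ for the metric projection onto $K$, $d$ for the distance to $K$, and $\varphi=d^2/2$. Then $\varphi$ is convex, $\nabla\varphi=I-P$, and both $P$ and $I-P$ are firmly nonexpansive.

A *normal pair* is a pair $(h,p)\in K\times H$ with $\langle p,k-h\rangle\ge0$ for all $k\in K$. For a cone this means $p\in K^*$ and $\langle p,h\rangle=0$. The map $y\mapsto(Py,Py-y)$ is a homeomorphism from $H$ onto the set of normal pairs, with inverse $y=h-p$. Put

$$a(h,p)=\liminf_{t\downarrow0}\frac{\langle p,S_th-h\rangle}{t}\in[-\infty,\infty].$$

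Tappe's jump, volatility and drift conditions are

$$h+\gamma(h,x)\in K\quad\text{for $F$-a.e. }x,\text{ for every }h\in K,\tag{J}$$

$$\langle p,\sigma^j(h)\rangle=0\quad\text{for all }j,\tag{V}$$

$$a(h,p)+\langle p,\alpha(h)\rangle\ge\int_E\langle p,\gamma(h,x)\rangle F(dx).\tag{D}$$

Under (J), the integrand in (D) is nonnegative.

**Previous results.**

- Tappe [T17, Theorem 1.1] assumes that $S$ is pseudo-contractive, that $\theta$ is locally Lipschitz, and that $S_tK\subset K$. He also assumes
$$K=\{x:\langle g,x\rangle\ge0\text{ for all }g\in G\},\qquad G\subset\{\pm e_k^*:k\in\mathbb N\},\tag{2}$$
where the $e_k^*$ are the coordinate functionals of an unconditional Schauder basis $(e_k)$. Then $K$ is invariant if and only if (J) holds and (V), (D) hold at all normal pairs with $p\in G$ and $a(h,p)<\infty$.
- Tappe [T24] treats cones that are approximately generated by such a basis, including $L^2_+$, under the same assumptions on $S$. His conditions omit the term $a(h,p)$. They are sufficient, and they are necessary for "local" semigroups, for which this term vanishes.
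- Nakayama [N] characterizes invariant closed sets when there are no jumps and $\sigma$ is twice differentiable.
- Abi Jaber and Tappe [AT] treat closed sets whose bounded closed subsets are compact. They assume $A=0$, no jumps, and that either $\sigma$ is $C^2$, or $\sigma\sigma^*$ is $C^2$ with finite-rank values on the set.
- For Wiener noise, Goreac [G] gives a criterion in terms of the existence of random corrections for all $K$-valued random initial data. Buckdahn, Quincampoix and Tessitore [BQT] give a necessary condition in viscosity form, which is sufficient in special cases.

To my knowledge, no necessary and sufficient boundary conditions were known for (1) on a general closed convex cone, or on $L^2_+$ with a general semigroup.

## 2. New results

Define the *curvature* of $K$ at a normal pair $(h,p)$ in the direction $v$ by

$$\kappa_{h,p}(v)=\inf\Big\{\liminf_n\frac{2\langle p,w_n\rangle}{s_n}:\ s_n\downarrow0,\ w_n\to v,\ h+s_nw_n\in K\Big\}\in[0,\infty],$$

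with $\inf\emptyset=\infty$. This is the second subderivative of the indicator function of $K$. Our condition is

$$a(h,p)+\langle p,\alpha(h)\rangle\ \ge\ \int_E\langle p,\gamma(h,x)\rangle F(dx)+\frac12\sum_j\kappa_{h,p}(\sigma^j(h)).\tag{C}$$

A normal pair is *regular* if $P$ is Gâteaux differentiable at $h-p$. It is a *test pair* if it is regular and $h-p\in D(A)$. Neither $h$ nor $p$ needs to lie in $D(A)$.

**Theorem 1 (all closed convex sets).** Let $S$ be pseudo-contractive.

(a) Suppose that from each $h\in K$ some solution stays in $K$. Then (J) holds, (C) holds at every test pair, and (V), (D) hold at every normal pair.

(b) Suppose that (J) holds and that (C) holds at every test pair. Then every solution of (1) with coefficients $\theta\circ P$ that starts in $K$ stays in $K$. In particular, it also solves the original equation.

(c) If $\theta$ is locally Lipschitz, then $K$ is invariant if and only if (J) holds and (C) holds at every test pair.

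For merely continuous $\theta$ we do not assert that solutions exist. Whenever the equation with $\theta\circ P$ is solvable from every point of $K$, parts (a) and (b) characterize the existence of $K$-valued solutions.

Next let $S$ be arbitrary, with $\|S_t\|\le\Lambda e^{\omega t}$ and $\omega\ge0$. For $\lambda\ge4\omega+1$ put

$$\langle x,z\rangle_\lambda=\lambda\int_0^\infty e^{-\lambda t}\langle S_tx,S_tz\rangle\,dt=\langle B_\lambda x,z\rangle.$$

Let $H_\lambda$ be the completion of $H$ for this inner product, $K_\lambda$ the closure of $K$ in $H_\lambda$, and $P_\lambda$ the projection of $H_\lambda$ onto $K_\lambda$. We use the condition

$$\liminf_{t\downarrow0}d(S_th)/t\le|\alpha(h)|\quad\text{for all }h\in K,\tag{S}$$

which is automatic if $S_tK\subset K$.

**Theorem 2 (all semigroups).** Let $\theta$ be globally $L$-Lipschitz. There is $\lambda_0=\lambda_0(\Lambda,\omega,L)$ such that the following holds for each $\lambda\ge\lambda_0$.

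(a) Assume (S). For $y\in D(A)$, the point $h=P_\lambda y$ lies in $K$, and $(h,p)$ with $p=B_\lambda(h-y)$ is a normal pair of $K$.

(b) $K$ is invariant if and only if (S) and (J) hold and, for each $y\in D(A)$ at which $P_\lambda$ is Gâteaux differentiable, this pair satisfies (C) with $\kappa_{h,p}$ replaced by the curvature $\kappa^\lambda$ of $K_\lambda\subset H_\lambda$ at $(h,h-y)$.

For many sets, the curvature and the auxiliary norm both disappear. Put $R(h)=\bigcup_{s>0}(K-h)/s$. Following Haraux [H] and Mignot [M], call $K$ *polyhedric* if $R(h)\cap p^\perp$ is dense in $\overline{R(h)}\cap p^\perp$ for every normal pair. Write **(T)** for Tappe's conditions: (J) holds, and (V), (D) hold at every normal pair with $a(h,p)<\infty$.

**Theorem 3 (polyhedric sets).** Let $K$ be polyhedric.

(a) If $S$ is pseudo-contractive, then (T) is equivalent to (J) together with (C) at all test pairs. So Theorem 1 holds with (T) as the criterion.

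(b) If $S$ is arbitrary and $\theta$ is globally Lipschitz, then $K$ is invariant if and only if (T) and (S) hold.

Section 7 shows that the cones (2), for any Schauder basis, and the usual lattice cones are polyhedric. It also shows that Theorem 3(a) contains [T17, Theorem 1.1].

Finally, the curvature term is a Stratonovich correction, which exists even for nondifferentiable $\sigma$.

**Theorem 4.** Let $S$ be pseudo-contractive, $\theta$ locally Lipschitz, and $K$ any closed convex set.

(a) If (V) holds at all normal pairs, then at every regular pair
$$\kappa_{h,p}(\sigma^j(h))=\lim_{s\to0}s^{-1}\langle p,\sigma^j(h+s\sigma^j(h))\rangle.$$

(b) If each $\sigma^j$ is $C^1$, then $K$ is invariant if and only if (J) holds and every normal pair satisfies (V) and
$$a(h,p)+\langle p,\alpha(h)\rangle\ge\int_E\langle p,\gamma(h,x)\rangle F(dx)+\frac12\sum_j\langle p,D\sigma^j(h)\sigma^j(h)\rangle.$$
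Under (V) at all pairs, the terms of this series are nonnegative.

**Sources of the ideas.** The squared distance is a classical tool in invariance theory [BP, BPQR]. Resolvent regularization is standard in positivity proofs; see [MS]. The link between second subderivatives and derivatives of projections is known in variational analysis [D]. The norm $|\cdot|_\lambda$ is modelled on the strong $B$-condition of Crandall and Lions [CL]. We prove what we need from these sources. Apart from standard stochastic calculus and convex analysis, we use the following result.

**Phelps' theorem [Ph].** A Lipschitz map from a separable Banach space into a Hilbert space is Gâteaux differentiable almost everywhere with respect to every nondegenerate Gaussian measure, centred or not.

## 3. Short-time expansions and curvature

This section applies in any separable Hilbert space and does not involve $S$. Fix sets $E_m\uparrow E$ with $F(E_m)<\infty$. For $(b,c)\in L_2(U,H)\times L^2(F;H)$ put

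$$M_t=bW_t+\int_0^t\!\!\int_Ec(x)\,\tilde N(ds,dx),\qquad\text{so that}\quad\mathbb E|M_t|^2=t\|(b,c)\|^2.$$

Let $f:H\to\mathbb R$ have an $\ell$-Lipschitz gradient. Its remainder at $y$, namely $r(z)=f(y+z)-f(y)-\langle\nabla f(y),z\rangle$, satisfies

$$|r(z)-r(z')|\le\ell(|z|+|z'|)\,|z-z'|.\tag{3}$$

If $\nabla f$ has a Gâteaux derivative $T$ at $y$, put

$$\Gamma_f(y;b,c)=\frac12\sum_j\langle Tb^j,b^j\rangle+\int_Er(c(x))F(dx).$$

Since $\|T\|\le\ell$, the map $(b,c)\mapsto\Gamma_f(y;b,c)$ also satisfies (3).

**Lemma 5.** In this situation, as $t\downarrow0$,

$$\mathbb E\,r(M_t)=t\,\Gamma_f(y;b,c)+o(t),\qquad\mathbb E\,\nabla f(y+M_t)=\nabla f(y)+o(\sqrt t).$$

*Proof.* Replace $c$ by $c1_{E_m}$. By (3) and Cauchy–Schwarz, this changes $t^{-1}\mathbb E\,r(M_t)$, $\Gamma_f$ and $t^{-1/2}\mathbb E\nabla f(y+M_t)$ by amounts that tend to $0$ as $m\to\infty$, uniformly in $t$. So we may assume $F(E)<\infty$.

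Then $M_t$ has the law of $\sqrt t\,\zeta-t\int c\,dF+C_t$, where $\zeta=bW_1$ and $C$ is an independent compound Poisson process. We have $r(sv)/s^2\to\frac12\langle Tv,v\rangle$ as $s\to0$. By (3) and dominated convergence, the contributions to $\mathbb E\,r(M_t)$ are:

- $\frac t2\mathbb E\langle T\zeta,\zeta\rangle+o(t)$ from the event of no jump;
- $t\int r(c)\,dF+o(t)$ from the event of one jump;
- $O(t^2)$ from the event of two or more jumps.

This proves the first claim. For the second, the non-Gaussian part of $M_t$ is $O(t)$ in $L^1$. Moreover, $t^{-1/2}(\nabla f(y+\sqrt t\zeta)-\nabla f(y))\to T\zeta$ in $L^1$, and $\mathbb E\,T\zeta=0$. ∎

If $(h,p)$ is a normal pair and $h+c\in K$ holds $F$-a.e., put

$$Q(h,p;b,c)=\int\langle p,c\rangle\,dF+\frac12\sum_j\kappa_{h,p}(b^j)\in[0,\infty].$$

**Lemma 6.** Let $(h,p)$ be regular, $y=h-p$ and $T=P'(y)$. For $0<\varepsilon\le1$ put $f_\varepsilon(x)=\varepsilon^{-1}\varphi(x-\varepsilon p)$.

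(a) The function $f_\varepsilon$ is convex, $\nabla f_\varepsilon(h)=-p$, and $0\le f_\varepsilon\le f_\varepsilon(h)=\varepsilon|p|^2/2$ on $K$. Its gradient is Lipschitz and has at $h$ the Gâteaux derivative
$$T_\varepsilon=(I-T)(\varepsilon I+(1-\varepsilon)T)^{-1}.$$

(b) For every $v$, $\langle T_\varepsilon v,v\rangle\uparrow\kappa_{h,p}(v)$ as $\varepsilon\downarrow0$.

(c) If $h+c\in K$ holds $F$-a.e., then $\Gamma_{f_\varepsilon}(h;b,c)\uparrow Q(h,p;b,c)$ as $\varepsilon\downarrow0$. Moreover, for all $(b',c')$,
$$\Gamma_\varphi(y;b',c')\le Q(h,p;b,c)+\tfrac12\|(b'-b,c'-c)\|^2.\tag{4}$$

*Proof.* (a) Since $P(h-\varepsilon p)=h$, only the differentiability needs proof. The map $\Theta=\varepsilon I+(1-\varepsilon)P$ satisfies $P\circ\Theta=P$, and hence $\nabla\varphi\circ\Theta=\varepsilon\nabla\varphi$. Monotonicity of $P$ gives $\langle Tw,w\rangle\ge0$, so $\varepsilon I+(1-\varepsilon)T$ is invertible. Given $v$, let $w=(\varepsilon I+(1-\varepsilon)T)^{-1}v$. Then $\Theta(y+sw)=h-\varepsilon p+sv+o(s)$, and therefore

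$$\nabla f_\varepsilon(h+sv)=\nabla\varphi(y+sw)+o(s)=-p+s(I-T)w+o(s).$$

(b) Expanding the square shows that the remainder of $f_\varepsilon$ at $h$ is

$$r_\varepsilon(z)=\min_{k\in K}\Big\{\langle p,k-h\rangle+\frac{|h+z-k|^2}{2\varepsilon}\Big\}.\tag{5}$$

Consequently

$$\langle T_\varepsilon v,v\rangle=\lim_{s\downarrow0}\ \min_{w:\,h+sw\in K}\Big\{\frac{2\langle p,w\rangle}s+\frac{|v-w|^2}\varepsilon\Big\}.$$

This is nonnegative and increases as $\varepsilon\downarrow0$. By the definition of $\kappa$,

$$\langle T_\varepsilon v',v'\rangle\le\kappa_{h,p}(v)+|v'-v|^2/\varepsilon\quad\text{for all }v,v'.\tag{6}$$

So $l=\lim_{\varepsilon\downarrow0}\langle T_\varepsilon v,v\rangle\le\kappa_{h,p}(v)$. If $l<\infty$, choose $s_\varepsilon<\varepsilon$ and an admissible $w_\varepsilon$ for which the last expression in braces is at most $l+\varepsilon$. Both of its terms are nonnegative. Hence $w_\varepsilon\to v$ and $\kappa_{h,p}(v)\le l$.

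(c) Suppose $h+z\in K$. By (a), $|r_\varepsilon(z)-\langle p,z\rangle|\le\varepsilon|p|^2/2$. With (5) this gives $0\le r_\varepsilon(z)\uparrow\langle p,z\rangle$. Monotone convergence and (b) prove the first claim. For (4), take $\varepsilon=1$ in (5) and (6), choosing $k=h+c(x)$ in (5). ∎

**Lemma 7.** Let $X_t=m_t+M_t+R_t$ be $K$-valued random variables with $m_t=\mathbb EX_t\to h$ and $\mathbb E|R_t|^2=o(t)$ as $t\downarrow0$.

(a) We have $h+c\in K$ $F$-a.e.

(b) Let $(h,p)$ be regular, and suppose $|m_t-h|=O(\sqrt t)$ along a sequence $t\downarrow0$. Then, along this sequence,
$$\liminf\,\langle p,m_t-h\rangle/t\ge Q(h,p;b,c).$$

*Proof.* (a) We have $\mathbb E\varphi(m_t+M_t)\le\frac12\mathbb E|R_t|^2=o(t)$. Let $M'_t$ be $M_t$ minus the sum of its jumps with marks in $E_m$. It is independent of the Poisson points with marks in $E_m$, and it tends to $0$ in $L^2$. Restricting to the event of exactly one such point gives

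$$te^{-tF(E_m)}\int_{E_m}\mathbb E\varphi(m_t+M'_t+c(x))F(dx)=o(t).$$

By Fatou's lemma, $\int_{E_m}\varphi(h+c)\,dF=0$ for every $m$.

(b) Let $f=f_\varepsilon$. By Lemma 6(a) and convexity,

$$0\ge\mathbb Ef(X_t)-f(h)\ge\mathbb Ef(h+M_t)-f(h)+\mathbb E\langle\nabla f(h+M_t),m_t-h+R_t\rangle.$$

Lemma 5 gives $\mathbb Ef(h+M_t)-f(h)=t\Gamma_f(h;b,c)+o(t)$ and

$$\mathbb E\langle\nabla f(h+M_t),m_t-h\rangle=-\langle p,m_t-h\rangle+o(\sqrt t)\,O(\sqrt t).$$

Since $\mathbb ER_t=0$, the remaining term equals $\mathbb E\langle\nabla f(h+M_t)-\nabla f(h),R_t\rangle$, which is $o(t)$ by Cauchy–Schwarz. Thus the lower limit is at least $\Gamma_{f_\varepsilon}(h;b,c)$. Let $\varepsilon\downarrow0$ and use Lemma 6(c). ∎

## 4. Two lemmas for arbitrary semigroups

**Lemma 8.** Suppose a solution $X$ starting at $h$ stays in $K$. Then Lemma 7 applies with $(b,c)=(\sigma(h),\gamma(h))$, and

$$m_t=S_th+t\alpha(h)+o(t),\qquad m_t\in K.\tag{7}$$

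Conditions (J) and (S) hold at $h$. For every normal pair $(h,p)$, we have $a(h,p)>-\infty$ and (D) holds. If $a(h,p)<\infty$, then (V) holds too.

*Proof.* The process $\theta(X_s)$ is mean-square continuous and $S$ is strongly continuous. Hence $S_{t-s}\theta(X_s)\to\theta(h)$ in mean square as $t\downarrow0$, uniformly for $s\le t$, where $S$ acts on each component. The mild equation and the Itô isometry give $\mathbb E|R_t|^2=o(t)$ and the expansion in (7). Convexity gives $m_t\in K$. Now (J) is Lemma 7(a), while (S) and $a(h,p)>-\infty$ follow from (7).

If $a(h,p)=\infty$, then (D) is trivial. Otherwise, apply Lemma 7(b) in $\mathbb R$ to the variables $\langle p,X_t-h\rangle\in[0,\infty)$, along a sequence realizing $a(h,p)$. Their means are $O(t)$ along this sequence. The normal pair $(0,1)$ of $[0,\infty)$ is regular, with curvature $0$ in the direction $0$ and $\infty$ in every other direction. This gives (D) and (V). ∎

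For the converse, let $H_*$ be a Hilbert space containing $H$ continuously and densely. The choice $H_*=H$ is allowed. Let $\varphi_*$ be half the squared $H_*$-distance to $K$. Let $\mathcal R$ be the set of $y\in D(A)$ at which $\nabla\varphi_*:H_*\to H_*$ is Gâteaux differentiable.

With its graph norm, $D(A)$ is a separable Hilbert space. *The set $\mathcal R$ has full measure for every nondegenerate Gaussian measure on $D(A)$, and so it is dense in $D(A)$.* To see this, apply Phelps' theorem to $\nabla\varphi_*|_{D(A)}$. The difference quotients are $1$-Lipschitz functions of the direction in $H_*$, and $D(A)$ is dense in $H_*$. Hence differentiability along $D(A)$ implies differentiability along $H_*$.

For $y\in\mathcal R$ and $\vartheta=(v,b,c)$ put

$$\mathcal L(y;\vartheta)=\langle\nabla\varphi_*(y),Ay+v\rangle_*+\Gamma_{\varphi_*}(y;b,c),$$

where $\Gamma$ is computed in $H_*$. By (3),

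$$|\mathcal L(y;\vartheta)-\mathcal L(y;\vartheta')|\le C(1+|y|+\|\vartheta\|+\|\vartheta'\|)\,\|\vartheta-\vartheta'\|.\tag{8}$$

**Lemma 9.** Suppose that, for some $\eta\ge0$,

$$\mathcal L(y;\theta(y))\le\eta\,\varphi_*(y)-d(y)^2\quad\text{for all }y\in\mathcal R.$$

Then every solution starting in $K$ stays in $K$.

*Proof.* Enlarge the probability space by an independent, centred, nondegenerate Gaussian vector $\xi$ in $D(A)$, and make $\xi$ measurable at time $0$. For large $n$, the operators $J_n=n(n-A)^{-1}$ map $H$ boundedly into $D(A)$. On $H$ they are uniformly bounded and converge strongly to $I$. Put

$$Z^n_t=J_nX_t+\xi/n,\qquad\vartheta^n_t=(v_t,b_t,c_t)=\big(J_n\alpha(X_t)-A\xi/n,\ J_n\sigma(X_t),\ J_n\gamma(X_t)\big).$$

The process $J_nX$ satisfies a mild equation with $D(A)$-valued data. By the stochastic Fubini theorem it satisfies the strong equation, so

$$dZ^n_t=(AZ^n_t+v_t)\,dt+b_t\,dW_t+\int_Ec_t(x)\,\tilde N(dt,dx).$$

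All integrands here are mean-square continuous. Conditioning on $X_t$ shows that $Z^n_t\in\mathcal R$ a.s. for each $t$.

We claim that the continuous function $u_n(t)=\mathbb E\varphi_*(Z^n_t)$ has right derivative $\mathbb E\mathcal L(Z^n_t;\vartheta^n_t)$. Let $\Delta_s=Z^n_{t+s}-Z^n_t$, and let $r$ be the remainder of $\varphi_*$ at $Z_t^n$. Then

$$u_n(t+s)-u_n(t)=s\,\mathbb E\langle\nabla\varphi_*(Z^n_t),AZ^n_t+v_t\rangle_*+o(s)+\mathbb E\,r(\Delta_s).$$

Let $M_s$ be the stochastic integral over $(t,t+s]$ with the integrands frozen at $(b_t,c_t)$. Then $\mathbb E|M_s|^2=O(s)$ and $\mathbb E|\Delta_s-M_s|^2=o(s)$. By (3), $\mathbb E\,r(\Delta_s)=\mathbb E\,r(M_s)+o(s)$. Apply Lemma 5 conditionally on the past at time $t$. The conditional expectation of $r(M_s)/s$ is bounded by $C\|(b_t,c_t)\|^2$, so dominated convergence proves the claim.

By the hypothesis and (8), this right derivative is at most $\eta u_n(t)-\mathbb E\,d(Z^n_t)^2+e_n(t)$, where

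$$e_n(t)=C\,\mathbb E\big[(1+|Z^n_t|+\|\vartheta^n_t\|+\|\theta(Z^n_t)\|)\,\|\vartheta^n_t-\theta(Z^n_t)\|\big].$$

This upper bound is continuous in $t$. A continuous function with nonpositive right derivative is nonincreasing. Hence, for every $\tau>0$,

$$\int_0^\tau e^{-\eta t}\,\mathbb E\,d(Z^n_t)^2\,dt\le u_n(0)+\int_0^\tau e_n(t)\,dt.$$

As $n\to\infty$, we have $Z^n_t\to X_t$ in mean square, and both $\vartheta^n_t$ and $\theta(Z^n_t)$ tend to $\theta(X_t)$ in mean square. Thus $e_n\to0$ pointwise and boundedly on $[0,\tau]$. Also $u_n(0)\to\varphi_*(X_0)=0$. By Fatou's lemma, $\mathbb E\,d(X_t)^2=0$ for a.e. $t$, and by continuity this holds for all $t$. ∎

## 5. Proof of Theorem 1

If $y=h-p\in D(A)$, then writing $h=y+p$ and polarizing gives

$$\langle p,S_th-h\rangle=t\langle p,Ay\rangle+\tfrac12\big(|S_tp|^2-|p|^2\big)-\tfrac12|S_tp-p|^2+o(t).\tag{9}$$

Pseudo-contractivity therefore yields

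$$a(h,p)\le\langle p,Ay\rangle+\beta|p|^2<\infty.\tag{10}$$

(a) Lemma 8 gives (J) and (D). By (10), it also gives (V) whenever $h-p\in D(A)$. Such pairs are dense among all normal pairs, so (V) holds everywhere by continuity.

Let $(h,p)$ be a test pair. Since $a(h,p)>-\infty$, the identity (9) forces $|S_tp-p|^2=O(t)$. Also $|S_ty-y|=O(t)$. Hence $|S_th-h|=O(\sqrt t)$, and $|m_t-h|=O(\sqrt t)$ by (7). Lemma 7(b) and (7) now give (C).

(b) Take $H_*=H$. For $y\in\mathcal R$, the pair $(h,p)=(Py,Py-y)$ is a test pair and $\nabla\varphi(y)=-p$. By (4), (10) and (C),

$$\mathcal L(y;\theta(Py))\le\beta|p|^2-a(h,p)-\langle p,\alpha(h)\rangle+Q(h,p;\sigma(h),\gamma(h))\le\beta\,d(y)^2.$$

Apply Lemma 9 to $\theta\circ P$ with $\eta=2\beta+2$.

(c) Necessity is (a). For sufficiency, $\theta\circ P$ is locally Lipschitz with linear growth, so its equation has a solution from each $h\in K$. By (b), this solution stays in $K$ and solves (1). By uniqueness, it is the solution of (1). ∎

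## 6. Proof of Theorem 2

The definition of $|\cdot|_\lambda$ gives, for $x\in H$,

$$|x|_\lambda^2\le2\Lambda^2|x|^2,\qquad\frac d{dt}\Big|_{t=0+}|S_tx|_\lambda^2=\lambda|x|_\lambda^2-\lambda|x|^2.\tag{11}$$

Also $\|B_\lambda\|\le2\Lambda^2$. Since $S_t^*S_t\to I$ strongly as $t\downarrow0$, we have $B_\lambda\to I$ strongly as $\lambda\to\infty$. Set

$$C_1=\Lambda^2(2\omega+6L+6),\qquad\lambda_0=\max\{4\omega+1,\ 2C_1,\ 2+2\Lambda^2(2L+L^2)\}.$$

The following lemma contains part (a).

**Lemma 10.** Assume (S), and let $y\in D(A)$ and $\lambda\ge\lambda_0$. Then $h_\lambda=P_\lambda y$ lies in $K$. Put $q_\lambda=h_\lambda-y$ and $p_\lambda=B_\lambda q_\lambda$. Then $(h_\lambda,p_\lambda)$ is a normal pair of $K$, and

$$a(h_\lambda,p_\lambda)\le\langle p_\lambda,Ay\rangle+\tfrac\lambda2\big(|q_\lambda|_\lambda^2-|q_\lambda|^2\big)<\infty.\tag{12}$$

Moreover, $(h_\lambda,p_\lambda)\to(Py,Py-y)$ in $H\times H$ as $\lambda\to\infty$.

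*Proof.* The norm $\rho(x)=\sup_{t\ge0}e^{-\omega t}|S_tx|$ satisfies $|x|\le\rho(x)\le\Lambda|x|$ and $\rho(S_tx)\le e^{\omega t}\rho(x)$. For $0\le\delta\le1$ put

$$\Psi_\delta(k)=|k-y|_\lambda^2+\delta\rho(k-y)^2.$$

Suppose $k$ minimizes $\Psi_\delta$ over $K$. Put $q=k-y$ and $c_y=|\alpha(y)|+|Ay|$. Write $P(S_tk)-y=S_tq+z_t$, where $|z_t|\le d(S_tk)+|S_ty-y|$. By (S), along some sequence $t\downarrow0$,

$$\limsup|z_t|/t\le|\alpha(k)|+|Ay|\le L|q|+c_y.$$

Divide the inequality $\Psi_\delta(P(S_tk))-\Psi_\delta(k)\ge0$ by $t$ and pass to the limit along this sequence. By (11) and the properties of $\rho$,

$$0\le\lambda|q|_\lambda^2-\lambda|q|^2+2\omega\Lambda^2|q|^2+6\Lambda^2|q|(L|q|+c_y).$$

Therefore

$$|q|^2\le|q|_\lambda^2+\frac{C_1}\lambda|q|(|q|+c_y).\tag{13}$$

Minimality also gives $|q|_\lambda^2\le\Psi_\delta(Py)\le3\Lambda^2d(y)^2$. Since $\lambda\ge2C_1$, (13) bounds $|q|$ independently of $\delta$ and $\lambda$.

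For $\delta>0$ a minimizer exists, because $\Psi_\delta$ is convex, continuous and coercive on $H$. These minimizers are bounded, so they have a weak cluster point in $K$ as $\delta\downarrow0$. By weak lower semicontinuity, this point minimizes $\Psi_0$ over $K$, and hence over $K_\lambda$. It therefore equals $h_\lambda$.

For $k\in K$ we have $\langle p_\lambda,k-h_\lambda\rangle=\langle q_\lambda,k-h_\lambda\rangle_\lambda\ge0$, so the pair is normal. The computation (9), done in the new inner product and combined with (11), gives

$$\langle p_\lambda,S_th_\lambda-h_\lambda\rangle=t\langle p_\lambda,Ay\rangle+\tfrac{\lambda t}2\big(|q_\lambda|_\lambda^2-|q_\lambda|^2\big)-\tfrac12|S_tq_\lambda-q_\lambda|_\lambda^2+o(t).\tag{14}$$

This proves (12).

Finally, (13) with $\delta=0$ gives $|q_\lambda|^2\le|Py-y|_\lambda^2+O(1/\lambda)$, and the right side tends to $d(y)^2$. Since $h_\lambda\in K$, we have $|h_\lambda-Py|^2\le|q_\lambda|^2-d(y)^2$. Hence $h_\lambda\to Py$, and then $p_\lambda=B_\lambda q_\lambda\to Py-y$. ∎

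*Proof of part (b).* Fix $\lambda\ge\lambda_0$ and take $H_*=H_\lambda$. For $y\in\mathcal R$, write $h,q,p$ for the vectors of Lemma 10. Then $(h,q)$ is a regular normal pair of $K_\lambda$ in $H_\lambda$, and $\langle q,x\rangle_\lambda=\langle p,x\rangle$ for $x\in H$.

Suppose $K$ is invariant. Lemma 8 gives (S) and (J), so Lemma 10 applies. It also gives $a(h,p)>-\infty$. By (14), $|S_tq-q|_\lambda^2=O(t)$, and so $|m_t-h|_\lambda=O(\sqrt t)$. Lemma 7(b), applied in $H_\lambda$, gives (C) with $\kappa^\lambda$.

Conversely, assume the stated conditions. Apply (4) in $H_\lambda$ with $(b,c)=(\sigma(h),\gamma(h))$ and $(b',c')=(\sigma(y),\gamma(y))$. With (C) and (11), this gives

$$\Gamma_{\varphi_*}(y;\sigma(y),\gamma(y))\le a(h,p)+\langle p,\alpha(h)\rangle+\Lambda^2L^2|q|^2.$$

Now use (12) and $|\langle p,\alpha(h)-\alpha(y)\rangle|\le2\Lambda^2L|q|^2$. We obtain

$$\mathcal L(y;\theta(y))\le\tfrac\lambda2|q|_\lambda^2-\big(\tfrac\lambda2-\Lambda^2(2L+L^2)\big)|q|^2\le\lambda\varphi_*(y)-d(y)^2,$$

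because $|q|\ge d(y)$. Lemma 9 completes the proof. ∎

## 7. Polyhedric sets

*Proof of Theorem 3.* Assume (T), and in case (b) also (S). We first show that (V) holds at all normal pairs. The pairs $(Py,Py-y)$ with $y\in D(A)$ are dense. In case (a) they have $a<\infty$, by (10). In case (b) they are limits of pairs with $a<\infty$, by Lemma 10. So (V) holds everywhere by continuity.

Fix a normal pair $(h,p)$. The vector $\sigma^j(h)$ is orthogonal to every normal at $h$, so it lies in $\overline{R(h)}\cap p^\perp$ by the bipolar theorem. By polyhedricity, it is a limit of vectors $w_n\in R(h)\cap p^\perp$. Since $h+sw_n\in K$ for all small $s>0$, we get $\kappa_{h,p}(\sigma^j(h))=0$.

In case (a), (D) is therefore (C) at every test pair. In case (b), the definition of curvature gives $0\le\kappa^\lambda\le\kappa_{h,p}$ on $H$ at the pairs of Lemma 10. Hence (D) gives the condition of Theorem 2(b), and $K$ is invariant.

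Necessity in (b) is Lemma 8. It remains to show, in case (a), that (J) and (C) at test pairs imply (T). At a test pair, (10) and (C) give $\kappa_{h,p}(\sigma^j(h))<\infty$. By the definition of $\kappa$, this forces (V). Test pairs are dense, so (V) holds everywhere. For (D), apply Lemma 11 below to $g=\alpha-\int_{E_m}\gamma(\cdot,x)F(dx)$ and let $m\to\infty$. ∎

**Lemma 11.** Let $S$ be pseudo-contractive and $g:K\to H$ continuous. If $a(h,p)+\langle p,g(h)\rangle\ge0$ at all test pairs, then this holds at all normal pairs.

*Proof.* Take $H_*=H$. By (10),

$$\langle\nabla\varphi(y),Ay+g(Py)\rangle\le\beta\,d(y)^2$$

for $y\in\mathcal R$. By density in the graph norm, this holds on all of $D(A)$.

Fix $h\in K$, and put $z(t)=S_th+\int_0^tS_sg(h)\,ds$. Then $z_n=J_nz$ solves $z_n'=Az_n+J_ng(h)$ and converges to $z$ uniformly on $[0,1]$. Integrating the derivative of $\varphi(z_n)$ and letting $n\to\infty$ gives

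$$\tfrac12d(z(t))^2\le\int_0^t\big(\beta\,d(z(s))^2+d(z(s))\,|g(h)-g(Pz(s))|\big)\,ds.$$

Thus $\delta(t)=\sup_{s\le t}d(z(s))$ satisfies $\frac12\delta(t)^2\le\beta t\,\delta(t)^2+\delta(t)\,o(t)$, so $\delta(t)=o(t)$. For any normal pair $(h,p)$, it follows that $\langle p,z(t)-h\rangle\ge-|p|\delta(t)=o(t)$. This is the claim. ∎

**Proposition 12.** The following closed convex cones are polyhedric:

(a) a cone that makes $H$ a vector lattice with the norm bound $|x^+|\le C|x|$, for example the nonnegative functions in $L^2$ or $H^1$;

(b) a cone of the form (2), for any Schauder basis, unconditional or not.

In case (b), if $S_tK\subset K$, then (T) is equivalent to its restriction to pairs with $p\in G$. In particular, Theorem 3(a) contains [T17, Theorem 1.1].

Part (a) goes back to [H, M]; we include the short argument.

*Proof.* Fix a normal pair $(h,p)$ and $v\in\overline{R(h)}\cap p^\perp$.

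(a) Choose $v_n\to v$ with $v_n\ge-t_nh$ for some $t_n>0$. Then $0\le v_n^-\le t_nh$, so $\langle p,v_n^-\rangle=0$. Along a subsequence, $v_n^-$ converges weakly to some $z\in p^\perp$. The vector $v+z$ lies in $K$, being the weak limit of $v_n^+$. Hence $v+z-v_n^-$ lies in the convex set $R(h)\cap p^\perp$ and converges weakly to $v$. Apply Mazur's theorem.

(b) For the indices $k$ with $\langle p,e_k\rangle\ne0$, let $c_k>0$ be the modulus of this number and $\epsilon_k$ its sign. Put $g_k=\epsilon_ke_k^*$. Then $g_k\in G$: otherwise $-\epsilon_ke_k\in K$, contradicting $p\in K^*$. For every $x\in H$,

$$\langle p,x\rangle=\sum_kc_k\langle g_k,x\rangle.\tag{15}$$

Taking $x=h$ shows that $\langle g_k,h\rangle=0$ for all these $k$.

Every $g\in G$ with $\langle g,h\rangle=0$ satisfies $\langle g,v\rangle\ge0$. So each partial sum $v^{(n)}$ of the basis expansion of $v$ lies in $R(h)$, since only finitely many constraints are involved. Taking $x=v$ in (15) shows that all $\langle g_k,v\rangle$ vanish, so $v^{(n)}\in p^\perp$. As $v^{(n)}\to v$, the cone is polyhedric.

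Finally, if $S_tK\subset K$, then (15) and Fatou's lemma give $a(h,p)\ge\sum_kc_k\,a(h,g_k)$, with nonnegative terms. If $a(h,p)<\infty$, all $a(h,g_k)$ are finite. Multiply (V) and (D) at $(h,g_k)$ by $c_k$ and sum, using (J) and Tonelli's theorem. This gives (V) and (D) at $(h,p)$. ∎

## 8. Proof of Theorem 4

(a) Put $v=\sigma^j(h)$ and $y_s=h-\varepsilon p+sv$. Let $L$ be a Lipschitz constant of $\sigma^j$ near $h$. By Lemma 6(a),

$$\nabla\varphi(y_s)=\varepsilon(-p+sT_\varepsilon v)+o(s),\qquad Py_s=h+sv-s\varepsilon T_\varepsilon v+o(s).$$

Condition (V) says that $\langle\nabla\varphi(y_s),\sigma^j(Py_s)\rangle=0$. Therefore

$$s^{-1}\langle p,\sigma^j(Py_s)\rangle\to\langle T_\varepsilon v,v\rangle.$$

Since $\langle p,\sigma^j(h)\rangle=0$ and $|Py_s-h|\le|sv|$, this limit is at most $L|p||v|$. Firm nonexpansiveness of $\nabla\varphi$ gives $|\varepsilon T_\varepsilon v|^2\le\varepsilon\langle T_\varepsilon v,v\rangle$. So $\varepsilon T_\varepsilon v\to0$ as $\varepsilon\downarrow0$. Now

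$$\limsup_{s\to0}\big|s^{-1}\langle p,\sigma^j(h+sv)\rangle-\langle T_\varepsilon v,v\rangle\big|\le L|p|\,|\varepsilon T_\varepsilon v|.$$

Let $\varepsilon\downarrow0$ and use Lemma 6(b).

(b) If (V) holds everywhere, part (a) gives $\langle p,D\sigma^j(h)\sigma^j(h)\rangle=\kappa_{h,p}(\sigma^j(h))\ge0$ at regular pairs. Nonnegativity extends to all normal pairs by density. Sufficiency now follows from Theorem 1(c).

For necessity, Theorem 1(a) gives (J), (V), and the inequality at test pairs. Apply Lemma 11 to the continuous map

$$g=\alpha-\int_{E_m}\gamma(\cdot,x)F(dx)-\frac12\sum_{j\le m}D\sigma^j\,\sigma^j,$$

and let $m\to\infty$ by monotone convergence. ∎

## 9. Examples

**The curvature cannot be dropped.** Let $K=\{x\in\mathbb R^3:x_3\ge(x_1^2+x_2^2)^{1/2}\}$. Take $A=0$, $\alpha=0$, $\gamma=0$, one Brownian motion, and $\sigma(x)=(-x_2,x_1,0)$. Rotations about the third axis preserve $K$, so (T) holds. But the solution from $(1,0,1)$ has $X_1^2+X_2^2=e^t$ and $X_3=1$, so it leaves $K$ at once. Thus [T17, Theorem 1.1] becomes false if its basis assumption is simply deleted.

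**A nonlocal generator.** Let $K=L^2_+(\mathbb R)$ and $A=-(-\Delta)^{1/2}$. The Poisson kernel and monotone convergence give

$$a(h,p)=\frac1\pi\iint\frac{p(u)h(w)}{|u-w|^2}\,du\,dw\qquad(h,p\ge0,\ hp=0).$$

With this formula, Theorem 3 is an explicit necessary and sufficient criterion for positivity. It says exactly how far the drift may point outward.

**Positive Hilbert–Schmidt operators.** Let $H$ be the space of self-adjoint Hilbert–Schmidt operators on a real separable Hilbert space, and let $K$ be the positive semidefinite cone. Then $Py=y^+$. Write operators as matrices in an eigenbasis of $y$, with eigenvalues $\mu_i$.

If $ye=0$ for a unit vector $e$, then $P$ is not differentiable at $y$ in the direction $e\otimes e$. If $y$ is injective, then $P'(y)$ exists. It multiplies the entry $v_{ik}$ by:

- $1$, if $\mu_i,\mu_k>0$;
- $0$, if $\mu_i,\mu_k<0$;
- $\mu_i/(\mu_i-\mu_k)$, if $\mu_i>0>\mu_k$, and symmetrically in $i,k$.

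For finite matrices $v$ this is the Daleckii–Krein divided-difference formula. It extends to all $v$ because $P$ is Lipschitz. By Lemma 6,

$$\kappa_{y^+,y^-}(v)=2\sum_{\mu_i>0>\mu_k}\frac{|\mu_k|}{\mu_i}\,v_{ik}^2$$

if $v_{kl}=0$ whenever $\mu_k,\mu_l<0$. Otherwise the curvature is infinite. Theorem 1(c) thus gives an explicit invariance criterion for this cone: (J), together with (C) at $(y^+,y^-)$ for every injective $y\in D(A)$.
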